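\documentclass[reqno,a4paper,12pt]{amsart}

\usepackage[T1]{fontenc}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\loglog}{log\,log}
\DeclareMathOperator{\logloglog}{log\,log\,log}

\begin{document}

\title{The order of magnitude of the dimension of divisibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the divisibility order on $\{1,\dotsc,n\}$ has dimension $\Theta\big((\log n/\log\log n)^2\big)$.
This removes a factor of $\log\log\log n$ from the upper bound of Souza and Versteegen, and we also improve the constant in the lower bound of Lewis and Souza.
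More generally, we show that the divisibility order on $(n/\kappa,n]$ has dimension $\Theta\big((\log\kappa/\log\log\kappa)^2\big)$ as $\kappa\to\infty$, uniformly in $n\geq\kappa$, improving a bound of Haiman by a factor of $\log\kappa$.
The upper bounds come from assigning polynomials of varying degree to the primes.
\end{abstract}

\maketitle

\section{Introduction}

A partially ordered set (poset) $P$ has \emph{dimension} at most $d$ if it is isomorphic to a suborder of a product of $d$ chains.
The least such $d$, written $\dim P$, has been a central parameter of order theory since the work of Dushnik and Miller~\cite{DM}.

We write $\cD_S$ for the positive integers in a set $S$, ordered by divisibility, and $[n]=\{1,\dotsc,n\}$.
Logarithms are natural unless a base is shown.
The study of $\dim\cD_{[n]}$ was begun by Lewis and Souza~\cite{LS}, who determined it up to a factor of order $\loglog n$.
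The best bounds known so far are their lower bound and the upper bound of Souza and Versteegen~\cite{SV}.

\begin{theorem}[\cite{LS,SV}]
\label{thm:known}
As $n\to\infty$,
\[
\Big(\frac1{16}-o(1)\Big)\frac{(\log n)^2}{(\loglog n)^2}
\leq\dim\cD_{[n]}\leq
\Big(\frac4{\log 2}+o(1)\Big)\frac{(\log n)^2\logloglog n}{(\loglog n)^2}.
\]
\end{theorem}

Our main result improves both inequalities and settles the order of magnitude.
Throughout, we let $c_0=1/(9+4\sqrt2)$, so that $c_0>1/15$.

\begin{theorem}
\label{thm:main}
As $n\to\infty$,
\[
\big(c_0-o(1)\big)\frac{(\log n)^2}{(\loglog n)^2}
\leq\dim\cD_{[n]}\leq
\Big(\frac89+o(1)\Big)\frac{(\log n)^2}{(\loglog n)^2}.
\]
\end{theorem}

Lewis and Souza also considered the intervals $(n/\kappa,n]$.
For large $n$, they placed $\dim\cD_{(n/\kappa,n]}$ between $\Omega\big((\log\kappa/\loglog\kappa)^2\big)$ and $\kappa(\log\kappa)^{1+o(1)}$.
Haiman~\cite{H} lowered the upper bound to $O\big((\log\kappa)^3/(\loglog\kappa)^2\big)$.
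We close this gap as well, over the whole range of $n$.

\begin{theorem}
\label{thm:interval}
As $\kappa\to\infty$, uniformly in $n\geq\kappa$,
\[
\big(c_0-o(1)\big)\frac{(\log\kappa)^2}{(\loglog\kappa)^2}
\leq\dim\cD_{(n/\kappa,n]}\leq
\big(864+o(1)\big)\frac{(\log\kappa)^2}{(\loglog\kappa)^2}.
\]
\end{theorem}

At the cost of a constant factor, the chains in Theorem~\ref{thm:main} can be taken to have only $O(\logloglog n)$ elements.
The \emph{$t$-dimension} $\dim_tP$ is defined like $\dim P$, except that each chain may have at most $t$ elements.

\begin{theorem}
\label{thm:tdim}
There is an absolute constant $C$ such that, for all large $n$ and all integers $t\geq2$,
\[
\dim_t\cD_{[n]}\leq C\Big(1+\frac{\logloglog n}{t}\Big)\frac{(\log n)^2}{(\loglog n)^2}.
\]
\end{theorem}

For $t=2$, a case to which the argument of~\cite{SV} does not apply, the previous bound was $O\big((\log n)^2/\loglog n\big)$, from~\cite{LS}.

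Souza and Versteegen split the primes into about $\logloglog n$ ranges, and spend $O\big((\log n/\loglog n)^2\big)$ chains on each.
Their main tool is the cover-free family formed by the graphs of polynomials of bounded degree over a finite field.
Our key observation is that one set of chains can serve all ranges at once.
We let the degree of the polynomial grow with the prime, and order the primes so that each can be obstructed only by larger ones.
The obstruction caused by a prime $p$ is then at most proportional to $\log p$, and these logarithms sum to at most $\log n$ over the prime factors of any element of $[n]$.

Section~\ref{sec:poset} recasts the dimension in terms of lists of primes.
In Section~\ref{sec:divisibility} we give the basic construction, which already yields the order of magnitude of $\dim\cD_{[n]}$.
The two constants in Theorem~\ref{thm:main} are obtained in Sections~\ref{sec:upper} and~\ref{sec:lower}.
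We prove Theorem~\ref{thm:interval} in Section~\ref{sec:interval} and Theorem~\ref{thm:tdim} in Section~\ref{sec:tdim}, and discuss what remains open in Section~\ref{sec:remarks}.

\section{Dimension of partial orders}
\label{sec:poset}

A \emph{coordinate} on a poset $P$ is a map $h$ from $P$ to a chain such that $h(a)\leq h(b)$ whenever $a\leq_Pb$.
It \emph{separates} the ordered pair $(a,b)$ if $h(a)>h(b)$.
Coordinates $h_1,\dotsc,h_d$ define an embedding into a product of chains exactly when every pair $(a,b)$ with $a\not\leq_Pb$ is separated by one of them.
Thus $\dim P$ is the least number of coordinates that separate all such pairs.

A \emph{list} is a finite set of primes with a linear order, which need not be the usual one.
We describe this order by saying that one prime is \emph{above} another.
Let $\nu_p(a)$ be the exponent of the prime $p$ in $a$.
If the list $\sigma$ reads $p_1,\dotsc,p_m$ from top to bottom, put
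\begin{equation}
\label{eq:lex}
h_\sigma(a)=\big(\nu_{p_1}(a),\dotsc,\nu_{p_m}(a)\big).
\end{equation}
We always compare such vectors lexicographically, that is, at the first entry where they differ.
This makes $h_\sigma$ a coordinate on every divisibility order.

Call a family of lists \emph{$n$-suitable} if, for every prime $p\leq n$ and every $b\in[n]$, one of the lists contains $p$ and has no prime factor of $b$ above $p$.
The next statement is a version of Dushnik's description of dimension by suitable permutations~\cite{D}, which was extended to multisets in~\cite{LS,SV}.

\begin{proposition}
\label{prop:lists}
For $n\geq2$, the least size of an $n$-suitable family is $\dim\cD_{[n]}$.
It is attained by a family in which every list contains all primes up to $n$.
\end{proposition}

\begin{proof}
Take an $n$-suitable family and $a,b\in[n]$ with $a\nmid b$.
Choose a prime $p$ with $\nu_p(a)>\nu_p(b)$, and a list $\sigma$ that contains $p$ and has no prime factor of $b$ above $p$.
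The entries of $h_\sigma(b)$ preceding $\nu_p(b)$ are zero, so $h_\sigma(a)>h_\sigma(b)$.
Hence the family has at least $\dim\cD_{[n]}$ members.

Conversely, suppose that $h_1,\dotsc,h_d$ define an embedding of $\cD_{[n]}$.
Let $\sigma_i$ list the primes up to $n$ according to the value of $h_i$, with larger values above and ties broken arbitrarily.
Given $p$ and $b$, let $b'$ be the largest divisor of $b$ coprime to $p$.
For some $i$ we have $h_i(p)>h_i(b')$, and hence $h_i(p)>h_i(p')$ for every prime factor $p'\neq p$ of $b$.
So $\sigma_1,\dotsc,\sigma_d$ is $n$-suitable.
\end{proof}

\section{Dimension of the divisibility order}
\label{sec:divisibility}

From now on we abbreviate
\[
K(x)=\frac{\log x}{\loglog x}.
\]
By the prime number theorem, the least prime $q$ with $q^q>x$ is $(1+o(1))K(x)$ as $x\to\infty$.

Distinct polynomials of low degree agree at few points, so the graph of one cannot be covered by the graphs of a few others.
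This construction of cover-free families is due to Kautz and Singleton~\cite{KS} and to Erd\H{o}s, Frankl and F\"uredi~\cite{EFF}.
Set systems with small intersections were used to bound dimension by Kierstead~\cite{K}, and were applied to divisibility in~\cite{SV}.
We use a version with no common bound on the degrees.

Fix $n$ and a prime $q$.
Write each prime $p$ in base $q$, say $p=\sum_ie_iq^i$ with $0\leq e_i<q$, and set
\[
f_p(T)=\sum_ie_iT^i\in\FF_q[T].
\]
These polynomials are distinct, and $\deg f_p=\lfloor\log p/\log q\rfloor$.
For $x,y\in\FF_q$, let $\sigma(x,y)$ be the list of all primes $p\leq n$ with $f_p(x)=y$, with larger primes above smaller ones.
For each fixed $x$, the lists $\sigma(x,y)$ partition the primes up to $n$.
In particular, each of these primes lies in exactly $q$ of the $q^2$ lists.

\begin{lemma}
\label{lem:block}
For any distinct primes $p,p'\leq n$, there are at most $\log p'/\log q$ pairs $(x,y)$ such that $\sigma(x,y)$ contains both primes and has $p'$ above $p$.
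\end{lemma}

\begin{proof}
There are no such pairs unless $p'>p$.
In that case $f_{p'}-f_p$ is a nonzero polynomial of degree at most $\log p'/\log q$.
In each of the pairs, $x$ is a root of this polynomial and $y=f_p(x)$.
\end{proof}

\begin{proposition}
\label{prop:basic}
If $q$ is a prime and $2\leq n<q^q$, then $\dim\cD_{[n]}\leq q^2$.
Consequently, $\dim\cD_{[n]}\leq(1+o(1))K(n)^2$ as $n\to\infty$.
\end{proposition}

\begin{proof}
Let $p\leq n$ be prime and let $b\in[n]$.
By Lemma~\ref{lem:block}, the number of lists in which some prime factor of $b$ is above $p$ is at most
\[
\sum_{p'\mid b}\frac{\log p'}{\log q}\leq\frac{\log n}{\log q}<q.
\]
As $p$ lies in $q$ lists, the family is $n$-suitable, and Proposition~\ref{prop:lists} applies.
\end{proof}

With the lower bound in Theorem~\ref{thm:known}, this shows that $\dim\cD_{[n]}=\Theta(K(n)^2)$.

\section{Improving the upper bound}
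\label{sec:upper}

To bring the constant in Proposition~\ref{prop:basic} below $1$, we replace polynomials by rational functions, as in the nonlinear codes of Elkies~\cite{E}.
For us, the advantage is that the number of agreements is governed by the mean of two parameters rather than by their maximum.
This leaves room for additional lists, in which primes of comparable logarithmic size appear in reverse order.

For a prime $q\geq3$ and an integer $u\geq2$, let $\cR_u(q)$ be the set of rational functions $g/h$, where $g,h\in\FF_q[T]$ are coprime, $\deg g\leq\lceil u/2\rceil$, and $h$ is monic of degree $\lfloor u/2\rfloor$.
We evaluate $g/h$ on $\FF_q$, giving it the value $\infty$ at the roots of $h$.

\begin{lemma}
\label{lem:rational}
We have $|\cR_u(q)|\geq q^{u+1}/2$.
Two distinct rational functions, one in $\cR_u(q)$ and one in $\cR_v(q)$, agree at no more than $\lfloor(u+v+1)/2\rfloor$ points of $\FF_q$.
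\end{lemma}

\begin{proof}
Without the coprimality condition there are $q^{u+1}$ pairs $(g,h)$.
For $1\leq i\leq\lfloor u/2\rfloor$, each of the $q^i$ monic polynomials of degree $i$ divides both members of $q^{u+1-2i}$ pairs.
So the proportion of pairs that are not coprime is at most $\sum_{i\geq1}q^{-i}\leq1/2$.
Distinct coprime pairs give distinct rational functions, which proves the first claim.

If $g/h\neq g'/h'$ agree at $x$, then $x$ is a root of the nonzero polynomial $gh'-g'h$.
This also holds when the common value is $\infty$.
The degree of $gh'-g'h$ is at most $(u+v+1)/2$.
\end{proof}

\begin{proposition}
\label{prop:refined}
Let $n\geq2$, and let $q\geq r\geq3$ be primes with $(q+r/2)\log r>\log n$.
Then
\[
\dim\cD_{[n]}\leq q(q+1)+2r(r+1)+\pi(r^2),
\]
where $\pi$ is the prime counting function.
\end{proposition}

\begin{proof}
Give each prime $p\leq r^2$ a list consisting of $p$ alone.
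Let $X$ be the set of primes in $(r^2,n]$.
For $p\in X$ put $u(p)=\lfloor\log p/\log r\rfloor\geq2$, and define the \emph{level} of $p$ to be the integer $j\geq0$ with
\[
2\cdot3^j\leq u(p)<2\cdot3^{j+1}.
\]
The primes in $X$ are odd, so at most $r^{u+1}/2$ of them have $u(p)\leq u$.
Going through $X$ in increasing order, we can therefore use Lemma~\ref{lem:rational} to choose distinct functions $F_p\in\cR_{u(p)}(q)$, and also distinct functions $G_p\in\cR_{u(p)}(r)$.
We form two kinds of lists from $X$.
\begin{enumerate}
\item[(i)] For each $x\in\FF_q$ and $y\in\FF_q\cup\{\infty\}$, take the primes with $F_p(x)=y$, with larger primes above smaller ones.
Give this list weight $1$.
\item[(ii)] For each $x\in\FF_r$, $y\in\FF_r\cup\{\infty\}$ and $i\in\{0,1\}$, take the primes with $G_p(x)=y$ whose level is congruent to $i$ modulo $2$.
Put higher levels above lower levels, but within a level put smaller primes above larger ones.
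Give this list weight $1/2$.
\end{enumerate}
The number of lists is as claimed, and those containing a given $p\in X$ have total weight $q+r/2$.

Let $p,p'\in X$ be distinct, and write $u=u(p)$, $v=u(p')$ and $I=\lfloor(u+v+1)/2\rfloor$.
By Lemma~\ref{lem:rational}, the two primes share at most $I$ lists of each kind.
Let $W$ be the total weight of the lists in which $p'$ is above $p$.
We claim that $W\leq v$.

Suppose first that $p'<p$.
Only lists of kind (ii) contribute to $W$, and they do so only if the two primes have the same level.
In that case $u+1\leq3v$, so $W\leq I/2\leq v$.

Next, suppose that $p'>p$ and the levels differ by at most one.
Then only lists of kind (i) contribute.
Since $u\leq v$, we get $W\leq I\leq v$.

Finally, suppose that $p'>p$ and the levels differ by at least two.
Then $u+1\leq v/3$, so $I\leq2v/3$ and $W\leq3I/2\leq v$.
This proves the claim.

Now let $p\in X$ and $b\in[n]$.
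The lists in which a prime factor of $b$ is above $p$ have total weight at most
\[
\sum_{p'\in X,\ p'\mid b}u(p')\leq\frac{\log n}{\log r}<q+\frac r2.
\]
Hence some list containing $p$ has no prime factor of $b$ above $p$.
The primes outside $X$ have their own lists, so the family is $n$-suitable.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
Fix $\eps>0$, and choose primes
\[
q=\big(8/9+\eps+o(1)\big)K(n)\qquad\text{and}\qquad r=\big(2/9+o(1)\big)K(n).
\]
Then $(q+r/2)\log r=(1+\eps+o(1))\log n$ and $\pi(r^2)=o(K(n)^2)$.
By Proposition~\ref{prop:refined},
\[
\dim\cD_{[n]}\leq\big((8/9+\eps)^2+2(2/9)^2+o(1)\big)K(n)^2.
\]
As $\eps\to0$, the constant tends to $72/81=8/9$.
\end{proof}

\section{Improving the lower bound}
\label{sec:lower}

Given $d$ linear orders on a large set, we look for an element $x$ and a small set $A$ such that, in every order, some member of $A$ is above $x$.
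Dushnik's argument~\cite{D}, which underlies the constant $1/16$, gives a set $A$ of size about $2\sqrt d$.
Among any $j$ elements, one is highest in at most $d/j$ orders, and each of those orders is then handled by one further element.
We show that many of them can be handled two at a time.

The following lemma is an instance of Johnson's bounds~\cite{J} for constant weight codes.

\begin{lemma}
\label{lem:johnson}
Let $\eps>0$, and let $I_1,\dotsc,I_M\subseteq[d]$ each have size at least $1+\sqrt{(1+\eps)d}$.
If $|I_i\cap I_j|\leq2$ for all $i\neq j$, then $M\leq d/\eps$.
\end{lemma}

\begin{proof}
Let $z=\lceil\sqrt{(1+\eps)d}\,\rceil$, and shrink every set to size $z+1$.
Suppose that some point lies in exactly $N\geq1$ of the sets.
Deleting it from them leaves $N$ sets of size $z$, any two of which share at most one point.
The Cauchy--Schwarz inequality gives $(Nz)^2/d\leq Nz+N(N-1)$, and so $N\leq z/\eps$.
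Summing over the points of $[d]$, we obtain $M(z+1)\leq dz/\eps$.
\end{proof}

\begin{proposition}
\label{prop:cover}
Let $\eps>0$, and let $\sigma_1,\dotsc,\sigma_d$ be linear orders on a finite set $X$ with $|X|\geq(2+1/\eps)d$.
Then there are $x\in X$ and $A\subseteq X\setminus\{x\}$ with
\[
|A|\leq\Big(\sqrt2+\tfrac12\sqrt{1+\eps}\Big)\sqrt d+1
\]
such that every $\sigma_i$ has an element of $A$ above $x$.
\end{proposition}

\begin{proof}
Say that $I\subseteq[d]$ is \emph{$x$-independent} if no element of $X$ is above $x$ in two of the orders $\sigma_i$ with $i\in I$.
Call $x$ \emph{exceptional} if there is an $x$-independent set $I_x$ of size at least $1+\sqrt{(1+\eps)d}$.
For distinct exceptional $x$ and $y$ we have $|I_x\cap I_y|\leq2$, since among any three orders, two compare $x$ and $y$ in the same way.
By Lemma~\ref{lem:johnson}, at most $d/\eps$ elements are exceptional.

At most $d$ elements are at the top of some order.
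We can therefore find a set $B\subseteq X$ of size $j=\lceil\sqrt{d/2}\,\rceil\leq d$, none of whose elements is exceptional or at the top of an order.
By averaging, there is $x\in B$ for which the set
\[
U=\{i\in[d]:x\text{ is the highest element of }B\text{ in }\sigma_i\}
\]
has size at most $d/j\leq\sqrt{2d}$.

Start with $A=B\setminus\{x\}$ and $I=U$.
As long as some element is above $x$ in two orders indexed by $I$, add it to $A$ and remove those two indices from $I$.
When this process stops, $I$ is $x$-independent, so $|I|<1+\sqrt{(1+\eps)d}$.
For each remaining $i\in I$, add to $A$ the top element of $\sigma_i$.
Now every order has an element of $A$ above $x$, and
\[
|A|\leq j-1+\frac{|U|-|I|}{2}+|I|
\leq\sqrt{d/2}+\frac{\sqrt{2d}}2+\frac{1+\sqrt{(1+\eps)d}}2.\qedhere
\]
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm:main}]
Fix $\eps>0$, let $n$ be large, and put $d=\dim\cD_{[n]}$.
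By Proposition~\ref{prop:lists}, there is an $n$-suitable family of $d$ lists, each containing all primes up to $n$.
Restrict these lists to the set $X$ of primes up to $(\log n)^{2+\eps}$.
Proposition~\ref{prop:basic} gives $d\leq(\log n)^2$, so $|X|\geq(2+1/\eps)d$ by the prime number theorem.

Take $x$ and $A$ from Proposition~\ref{prop:cover}.
As the family is $n$-suitable, the product of the primes in $A$ must exceed $n$.
Therefore
\[
\frac{K(n)}{2+\eps}<|A|\leq\Big(\sqrt2+\tfrac12\sqrt{1+\eps}\Big)\sqrt d+1.
\]
Since $\eps$ is arbitrary and $(2\sqrt2+1)^2=1/c_0$, we conclude that $d\geq(c_0-o(1))K(n)^2$.
\end{proof}

\section{Dimension of divisibility on intervals}
\label{sec:interval}

Two integers in $(n/\kappa,n]$ can have different exponents at arbitrarily many primes, so the coordinates~\eqref{eq:lex} are no longer enough.
Brightwell, Kierstead, Kostochka and Trotter~\cite{BKKT} met the same difficulty for two layers of the hypercube.
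They partition the ground set so that two very different sets differ on many parts, and find a part on which their sizes are close.
Haiman~\cite{H} adapted this to weighted multisets by rounding sizes along two shifted grids, whose spacing is the smallest weight in the part.

We follow the same plan, but we need a rounding whose tolerance grows with the \emph{largest} prime at which two integers differ.
We obtain it by interleaving all dyadic scales in one lexicographic order, using the standard one-third shift of the dyadic grid.

\begin{lemma}
\label{lem:five}
For every $n$, there are five coordinates $g_1,\dotsc,g_5$ on $\cD_{[n]}$ with the following property.
Let $a,b\in[n]$ be distinct, and let $p$ be the largest prime with $\nu_p(a)\neq\nu_p(b)$.
If $b<ap^{1/6}$, then some $g_i$ separates $(a,b)$.
\end{lemma}

\begin{proof}
The coordinate $a\mapsto a$, with the usual order on its values, separates every pair with $b<a$.
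To define the other four, fix an integer $J\geq0$ with $\log n<2^{J+1}$.
Say that a prime $p$ has \emph{scale} $j$ if $2^j\leq\log p<2^{j+1}$.
Every prime up to $n$ has a scale between $-1$ and $J$.
Let $a^{(j)}$ be the largest divisor of $a$ all of whose prime factors have scale $j$.
For $\theta\in\{0,2^J/3\}$ and $\eta\in\{-1,1\}$, put $m_j^\theta(a)=\lfloor2^{-j}(\theta+\log a)\rfloor$ and
\[
g^{\theta,\eta}(a)=\big(m_J^\theta(a),\ \eta a^{(J)},\ m_{J-1}^\theta(a),\ \eta a^{(J-1)},\ \dotsc,\ m_{-1}^\theta(a),\ \eta a^{(-1)}\big).
\]

We first check that these are coordinates.
Suppose that $a\mid b$.
Then $m_j^\theta(a)\leq m_j^\theta(b)$ for all $j$.
If $a^{(j)}\neq b^{(j)}$, then $\log b-\log a\geq2^j$, so this inequality is strict.
Hence the first entry at which $g^{\theta,\eta}(a)$ and $g^{\theta,\eta}(b)$ differ, if there is one, is some $m_j^\theta$, and it is larger for $b$.

Now suppose that $a<b<ap^{1/6}$, with $p$ as in the statement, and let $j$ be the scale of $p$.
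The interval $[\log a,\log b]$ has length less than $2^j/3$.
Since $3$ does not divide $2^{J-j}$, the sets $2^j\ZZ$ and $2^j\ZZ-2^J/3$ are at distance $2^j/3$.
So for one of the two values of $\theta$, the interval misses $2^j\ZZ-\theta$.
It then misses $2^i\ZZ-\theta$ for every $i\geq j$, which gives $m_i^\theta(a)=m_i^\theta(b)$ for all such $i$.
By the choice of $p$, we also have $a^{(i)}=b^{(i)}$ for $i>j$, and $a^{(j)}\neq b^{(j)}$.
Thus $g^{\theta,\eta}(a)$ and $g^{\theta,\eta}(b)$ compare as $\eta a^{(j)}$ and $\eta b^{(j)}$ do, and one choice of $\eta$ separates $(a,b)$.
\end{proof}

\begin{proposition}
\label{prop:interval}
Let $\kappa>1$, and let $q$ be a prime with $q^q\geq\kappa^{12}$.
Then, for every $n$,
\[
\dim\cD_{(n/\kappa,n]}\leq6q^2.
\]
\end{proposition}

\begin{proof}
We use the lists $\sigma(x,y)$ of Section~\ref{sec:divisibility}.
Let $a_{x,y}$ be the largest divisor of $a$ all of whose prime factors lie in $\sigma(x,y)$.
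For each $(x,y)\in\FF_q^2$ we take six coordinates, namely $h_{\sigma(x,y)}$ and the five maps $a\mapsto g_i(a_{x,y})$.

Suppose for a contradiction that $a,b\in(n/\kappa,n]$, that $a\nmid b$, and that none of these coordinates separates $(a,b)$.
Let $p_1>\dotsb>p_m$ be the primes at which $a$ and $b$ have different exponents.
Put $s_0=0$ and
\[
s_i=\frac{\log p_1+\dotsb+\log p_i}{q\log q}\qquad(1\leq i\leq m).
\]
Say that $p_i$ \emph{leads} at $(x,y)$ if $\sigma(x,y)$ contains $p_i$ but none of $p_1,\dotsc,p_{i-1}$.
By Lemma~\ref{lem:block}, the number of pairs at which $p_i$ leads is at least $q(1-s_{i-1})_+$, where $z_+=\max\{z,0\}$.

Since $a\nmid b$, there is $k$ with $\nu_{p_k}(a)>\nu_{p_k}(b)$.
If $p_k$ led at some $(x,y)$, then $h_{\sigma(x,y)}$ would separate $(a,b)$.
So $p_k$ leads nowhere, and therefore $s_m\geq s_{k-1}\geq1$.

If no prime leads at $(x,y)$, then $a_{x,y}=b_{x,y}$.
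If $p_i$ leads at $(x,y)$, then it is the largest prime at which $a_{x,y}$ and $b_{x,y}$ have different exponents, so Lemma~\ref{lem:five} forces $b_{x,y}/a_{x,y}\geq p_i^{1/6}$.
For each $x$ we have $\prod_yb_{x,y}/a_{x,y}=b/a$.
Taking logarithms and averaging over $x$, we find that
\begin{align*}
\log\frac ba
&\geq\frac16\sum_{i=1}^m(1-s_{i-1})_+\log p_i
=\frac{q\log q}6\sum_{i=1}^m(1-s_{i-1})_+(s_i-s_{i-1})\\
&\geq\frac{q\log q}6\int_0^1(1-s)\,ds
=\frac{q\log q}{12}\geq\log\kappa.
\end{align*}
The comparison with the integral holds because $(1-s)_+$ is nonincreasing and $s_m\geq1$.
This contradicts $b/a<\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:interval}]
For the upper bound, take $q=(12+o(1))K(\kappa)$ in Proposition~\ref{prop:interval}.
For the lower bound we dilate, as in~\cite{LS}.
Let $m=\lfloor n/\kappa\rfloor+1$.
Since $n\geq\kappa$, we have $n/\kappa<m\leq2n/\kappa$, so $a\mapsto ma$ embeds $\cD_{[\lfloor\kappa/2\rfloor]}$ into $\cD_{(n/\kappa,n]}$.
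The bound now follows from Theorem~\ref{thm:main}.
\end{proof}

\section{Products of short chains}
\label{sec:tdim}

To shorten the chains, we treat prime powers as independent objects and record only their approximate size.
The largest primes are handled by the usual random choice of subsets, as in~\cite{K,LS}, with a union bound over the elements of the poset, as in~\cite{SV}.

\begin{proof}[Proof of Theorem~\ref{thm:tdim}]
Write $L=\log n$ and $K=K(n)=L/\log L$.
For a prime power $z=p^i$ with $i\geq1$, let $\Lambda(z)=\log p$.
Summing over prime powers, we have
\begin{equation}
\label{eq:mangoldt}
\sum_{z\mid b}\Lambda(z)=\log b\leq L\qquad\text{for all }b\in[n].
\end{equation}
If $a\nmid b$, then some prime power $z$ divides $a$ but not $b$, and any coordinate separating $(z,b)$ also separates $(a,b)$.
It therefore suffices to separate the pairs $(z,b)\in[n]^2$ in which $z$ is a power of a prime $p$ and $z\nmid b$.
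Call $z$ \emph{small} if $p\leq\sqrt L$, \emph{large} if $p>L^{\log L}$, and \emph{medium} otherwise.

There are at most $\sqrt L\log_2n=o(K^2)$ small prime powers up to $n$.
For each of them, we take the indicator function of its multiples as a coordinate.

By~\eqref{eq:mangoldt}, each $b\in[n]$ is divisible by at most $k=\lfloor L/(\log L)^2\rfloor$ large prime powers.
Select each large prime power up to $n$ independently with probability $1/(k+1)$, and consider the indicator function of the integers divisible by a selected one.
This coordinate separates a given pair $(z,b)$, with $z$ large and $z\nmid b$, with probability at least
\[
\frac1{k+1}\Big(1-\frac1{k+1}\Big)^k\geq\frac1{e(k+1)}.
\]
Take $\lceil6(k+1)L\rceil=O(K^2)$ independent coordinates of this kind.
The probability that one of the pairs is left unseparated is at most $n^2e^{-6L/e}<1$, so some choice separates them all.

It remains to treat the medium prime powers.
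Define the \emph{rank} of a medium power of $p$ to be the integer $j$ with $L^{2^{j-2}}<p\leq L^{2^{j-1}}$.
Ranks lie between $1$ and $J=\lceil\log_2\log L\rceil+1$.
Choose a prime $q$ with $8K<q\leq16K$, and note that $q\geq L^{3/4}$ for large $n$.
The number of medium prime powers up to $n$ of rank at most $j$ is no more than
\[
2L\cdot L^{2^{j-1}}\leq L^{3\cdot2^{j-1}}\leq q^{2^{j+1}}.
\]
Going through the ranks in increasing order, we can thus assign distinct polynomials $P_z\in\FF_q[T]$ to these prime powers so that, when $z$ has rank $j$,
\[
\deg P_z<2^{j+1}<\frac{8\Lambda(z)}{\log L}.
\]
For $x,y\in\FF_q$, let $H_{x,y}(a)$ be the largest rank of a medium prime power $z\mid a$ with $P_z(x)=y$, or $0$ if there is none.
This is a coordinate with values in $\{0,\dotsc,J\}$.

Let $z$ be medium of rank $j$, with $z\nmid b$.
If $z'\mid b$ is medium of rank at least $j$, then $P_{z'}$ and $P_z$ agree at fewer than $8\Lambda(z')/\log L$ points.
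By~\eqref{eq:mangoldt}, these agreements account for at most $8K<q$ points in total.
For any other point $x\in\FF_q$ and $y=P_z(x)$, we have $H_{x,y}(b)<j\leq H_{x,y}(z)$, as required.

We have embedded $\cD_{[n]}$ into a product of $O(K^2)$ chains with at most $J+1$ elements each.
The chain $\{0,\dotsc,J\}$ embeds into a product of $\lceil J/(t-1)\rceil$ chains with $t$ elements, by the maps
\[
j\mapsto\min\big\{(j-i(t-1))_+,\ t-1\big\},\qquad0\leq i<\lceil J/(t-1)\rceil.
\]
Since $J=O(\logloglog n)$, the theorem follows.
\end{proof}

\section{Final remarks}
\label{sec:remarks}

We have not obtained an asymptotic formula for $\dim\cD_{[n]}$.
Theorem~\ref{thm:main} places every limit point of $\dim\cD_{[n]}/K(n)^2$ in $[c_0,8/9]$, so neither the constant $1/16$ from Dushnik's argument nor the constant $1$ from Proposition~\ref{prop:basic} is sharp.
We do not know whether this ratio converges, and we do not expect either of our constants to be optimal.
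No attempt was made to optimise the constant $864$ in Theorem~\ref{thm:interval}.

Theorems~\ref{thm:main} and~\ref{thm:tdim} show that $\dim_t\cD_{[n]}=\Theta(K(n)^2)$ whenever $t\geq\logloglog n$.
For $t=2$, a gap of order $\logloglog n$ remains.
The conjecture of Lewis and Souza that $\dim_2\cD_{[n]}$ and $\dim\cD_{[n]}$ have the same order (see~\cite[Section~8]{SV}) is now equivalent to the bound $\dim_2\cD_{[n]}=O(K(n)^2)$, and it is still open.
The obstacle to our method is that a chain with two elements cannot give one prime priority over another, and Lemma~\ref{lem:block} depends on that priority.

Souza and Versteegen observed that sufficiently strong new constructions of cover-free families would determine the order of $\dim\cD_{[n]}$.
Our proof avoids that problem and gives no new information about it.
Such constructions remain a natural route to the conjecture on the $2$-dimension.

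\end{document}
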